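\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\HH}{\mathbb H}
\newcommand{\Pu}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cF}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cL}{\mathcal L}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\bal}{\mathrm{bal}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ud}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
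\newcommand{\co}[1]{[\![#1[\![}
\newcommand{\oc}[1]{]\!]#1]\!]}

\title{Filtration Shrinkage and the Structure of Deflators\\ in Markets with Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The projection of a local martingale deflator on a smaller filtration is the product of a local
martingale and a predictable nonincreasing process. Kardaras and Ruf proved that, for continuous
prices, the first factor is a deflator in the smaller market. We prove this for arbitrary
semimartingale prices. We also prove the converse: the product of any deflator and any positive
predictable nonincreasing process starting from one is such a projection. For $\sigma$-martingale
densities, the possible first factors are exactly the countable convex combinations of
$\sigma$-martingale densities of the smaller market. Finally, we find the necessary and sufficient
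condition on the jumps of the prices for the first factor always to be a $\sigma$-martingale density
itself.

\medskip\noindent\textbf{JEL Classification}\enspace G12 $\cdot$ G13 $\cdot$ G14
\end{abstract}

\section{Introduction}

A strictly positive local martingale $Y$ in a filtration $\GG$ may lose mass when it is projected on a
smaller filtration $\FF$. Its optional projection factorises as ${}^oY=L(1-K)$, where $L$ is an
$\FF$-local martingale and the nondecreasing predictable process $K$ records the loss. Suppose that
$Y$ is a deflator for an $\FF$-adapted price process $S$. Kardaras and Ruf \cite[Theorem~3.1]{KR} showed
that, if $S$ has continuous paths, then $L$ is a deflator for $S$ in $\FF$.

Their proof has two steps. First, ${}^oY$ is a supermartingale deflator. Second, the local martingale
factor of \emph{every} supermartingale deflator is a local martingale deflator. The second step uses
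unlimited leverage, which continuous prices permit, and it is false already for a geometric Poisson
process (Example~\ref{ex:poisson}). Does the theorem nevertheless survive in the presence of jumps?

With jumps, the word ``deflator'' has several meanings. One may ask that $YX$ be a local martingale for
all nonnegative wealth processes $X$, or that $YS$ be a $\sigma$-martingale, or that $YS$ be a local
martingale. Each of the first two notions characterises market viability; see Kardaras \cite{Kardaras},
Takaoka and Schweizer \cite{TS}, and Kabanov et al.\ \cite{KKS}. All three agree when prices are
continuous or nonnegative. Following \cite{KKS}, we use \emph{local martingale deflator} for the first
notion, and we call the other two \emph{densities}.

Our main result, Theorem~\ref{thm:main} in Sect.~\ref{sec:main}, says that $L$ is a local martingale
deflator whenever $Y$ is, with no assumption on $S$, on $Y$ or on the filtrations. It also says exactly
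when $LS$ is a local martingale. The reason is that, for an $\FF$-adapted process $X$, the local
martingales $Y$ and $YX$ lose the same \emph{fraction} $K$ of their mass under projection.

One may then ask whether anything more can be said about the pair $(L,K)$. Theorem~\ref{thm:range} in
Sect.~\ref{sec:range} shows that the answer is no: every deflator $L$ and every $K$ occur together, for a
suitable $\GG$. In particular, $K$ is subject to no restriction beyond the obvious ones. The same theorem
describes the projections of $\sigma$-martingale densities. Here $L$ need not be a $\sigma$-martingale
density. The processes $L$ that occur are the countable mixtures of such densities, and we characterise
them intrinsically as the \emph{balanced} deflators. In Sect.~\ref{sec:sharp} we determine the markets in
which $L$ is always a $\sigma$-martingale density. They are those whose jumps admit a predictable
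one-sided bound in $d$ independent directions, where $d$ is the number of assets.

The case $Y=1$ of our key proposition goes back to Stricker \cite{Stricker}; see also F\"ollmer and Protter
\cite{FP}. Larsson \cite{Larsson} relates $K$ to the compensator of the explosion time of $Y$ under an
extension of the F\"ollmer measure, when a suitable extension exists. Lemma~\ref{lem:mass} below is a
version of this idea that needs no such measure. Gombani et al.\ \cite{GJR} project linear price systems.
Biagini et al.\ \cite{BMP} study projections under changes of the martingale measure, and Schwab
\cite{Schwab} treats finite models with nonadapted prices. The reweighting of large jumps in
Sect.~\ref{sec:reweight} follows Delbaen and Schachermayer \cite{DS}, Kabanov \cite{Kabanov} and
\cite{KKS}. Those papers approximate separating measures by $\sigma$-martingale measures in total
variation, whereas we need a pathwise bound on the density. We know of no earlier extension of
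\cite[Theorem~3.1]{KR} to prices with jumps, and of no earlier converse.

\section{Notation, Definitions, and Classical Facts}\label{sec:notation}

The filtrations $\FF\subseteq\GG$ are right-continuous and contain the null sets of a complete probability
space. The symbol $\HH$ stands for either of them. The price $S=(S^1,\dots,S^d)$ is an $\FF$-adapted
$\GG$-semimartingale. It is then an $\FF$-semimartingale \cite{Stricker}, and the stochastic integral
$\theta\cdot S$ of a bounded $\FF$-predictable process $\theta$ is the same in both filtrations. We write
$\ip{v}{x}$ for the Euclidean inner product. For the general theory we refer to Jacod and Shiryaev
\cite{JS}.

Local properties of a c\`adl\`ag adapted process $X$ always refer to $X-X_0$. We call $X$ \emph{locally
integrable from below} if $\sup_{s\le\cdot}(X_s-X_0)^-$ is locally integrable. Every local martingale
has this property. A semimartingale $X$ is a \emph{$\sigma$-martingale} if there are predictable sets
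$\Gamma_n\uparrow\Omega\times\R_+$ such that each $\ind_{\Gamma_n}\cdot X$ is a local martingale. We use
three classical facts.

\begin{itemize}
\item[(F1)] A $\sigma$-martingale that is locally integrable from below is a local martingale (Ansel and
Stricker \cite[Proposition~3.3]{AS}).
\item[(F2)] Let $(T,\mathcal T,m)$ be a $\sigma$-finite measure space, $E$ a Polish space, and
$V\in\mathcal T\otimes\mathcal B(E)$. The projection of $V$ on $T$ is the union of an $m$-negligible set and
a set $\Gamma\in\mathcal T$ on which there is a measurable map $p$ with $(z,p(z))\in V$ for all
$z\in\Gamma$ (Dellacherie and Meyer \cite[III.44--45]{DM}).
\item[(F3)] If $C\subseteq\R^d$ is nonempty and convex and $a\notin C$, then there is $v\in\R^d$ with
$\ip{v}{z-a}\ge0$ for all $z\in C$, with strict inequality for some $z\in C$ (Rockafellar
\cite[Theorem~11.3]{Rock}).
\end{itemize}

Let $\cL^\HH$ be the set of strictly positive $\HH$-local martingales with integrable initial value. For
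$Y\in\cL^\HH$ and a semimartingale $X$, put
\[
J(Y,X):=Y_-\cdot X+[Y,X]=YX-Y_0X_0-X_-\cdot Y .
\]
Since $X_-\cdot Y$ is a local martingale, $YX$ is a local martingale, a $\sigma$-martingale, or locally
integrable from below if and only if $J(Y,X)$ has the same property. Moreover, $\Delta J(Y,X)=Y\Delta X$,
and $J(Y,\theta\cdot X)=\theta\cdot J(Y,X)$ for bounded predictable $\theta$.

Let $\X^\HH$ be the set of nonnegative processes $x+\theta\cdot S$, with $x\ge0$ and $\theta$ predictable
and $S$-integrable in $\HH$.

\begin{definition}
A process $Y\in\cL^\HH$ is called
\begin{itemize}
\item a \textbf{local martingale deflator}, $Y\in\Y^\HH$, if $YX$ is a local martingale for all
$X\in\X^\HH$;
\item a \textbf{balanced deflator}, $Y\in\Y^\HH_\bal$, if $Y(\theta\cdot S)$ is a local martingale for every
bounded predictable $\theta$ for which it is locally integrable from below;
\item a \textbf{$\sigma$-martingale density}, $Y\in\Y^\HH_\sigma$, if $YS$ is a $\sigma$-martingale;
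\item a \textbf{local martingale density}, $Y\in\Y^\HH_\loc$, if $YS$ is a local martingale.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:bounded}
A process $Y\in\cL^\HH$ is in $\Y^\HH$ if and only if $Y(\theta\cdot S)$ is a local martingale for every
bounded predictable $\theta$ such that $\theta\cdot S$ is locally bounded from below. Furthermore,
\[
\Y^\HH_\loc\subseteq\Y^\HH_\sigma\subseteq\Y^\HH_\bal\subseteq\Y^\HH,
\]
with equality throughout if each $S^i$ is locally bounded from below or from above.
\end{lemma}

\begin{proof}
If $(\theta\cdot S)^\tau\ge-c$, then $c+(\theta\cdot S)^\tau\in\X^\HH$. This gives necessity. For
sufficiency, let $X=x+\theta\cdot S\in\X^\HH$ and $\Gamma_n:=\{|\theta|\le n\}$. The jumps of
$\ind_{\Gamma_n}\cdot X=(\theta\ind_{\Gamma_n})\cdot S$ are at least $-X_-$, so this process is locally bounded
from below. Hence $\ind_{\Gamma_n}\cdot J(Y,X)$ is a local martingale for each $n$. Thus $YX$ is a nonnegative
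$\sigma$-martingale, and (F1) applies.

The first inclusion is clear. The second follows from $J(Y,\theta\cdot S)=\theta\cdot J(Y,S)$ and (F1). The
third follows from the first part, because $\sup_{s\le\cdot}Y_s$ is locally integrable. For the last claim,
take $\theta$ to be plus or minus a coordinate vector.
\end{proof}

In particular, for continuous $S$ all four classes are the class of deflators of \cite{KR}.

For $Y\in\cL^\GG$, the $\FF$-optional projection $D:={}^oY$ is a strictly positive c\`adl\`ag
$\FF$-supermartingale; see \cite{FP}. Any such supermartingale has unique additive and multiplicative
decompositions
\begin{equation}\label{eq:dec}
D=N-A=L(1-K),
\end{equation}
where $N$ and $L$ are local martingales, $A$ and $K$ are predictable and nondecreasing, $A_0=K_0=0$ and
$K<1$; see \cite[Theorem~II.8.21]{JS}. The process $1/(1-K)$ is locally bounded. The product rule gives
$\ud D=(1-K)\,\ud L-L_-\,\ud K$, and so $A=L_-\cdot K$.

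\section{Projections of Deflators in the Presence of Jumps}\label{sec:main}

\subsection{The main result}

In this subsection $Y\in\cL^\GG$, and $D={}^oY$ is decomposed as in \eqref{eq:dec}.

\begin{theorem}\label{thm:main}
The following hold for every $\FF$-adapted $\GG$-semimartingale $S$.
\begin{enumerate}
\item If $Y\in\Y^\GG$, then $L\in\Y^\FF$.
\item If $Y\in\Y^\GG_\bal$, then $L\in\Y^\FF_\bal$.
\item Let $Y\in\Y^\GG_\sigma$. Then $L\in\Y^\FF_\loc$ if and only if, for each $i$, one of $LS^i$ and $-LS^i$
is $\FF$-locally integrable from below. This is the case if each $S^i$ is $\FF$-locally bounded from below
or from above.
\end{enumerate}
\end{theorem}

The proof rests on two results in which $S$ plays no role. The first says that the mass of $Y$ that escapes
along a localising sequence is distributed, as far as $\FF$ can see, according to $\Pu\otimes\ud A$.

\begin{lemma}\label{lem:mass}
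Let $(\rho_n)$ be a $\GG$-localising sequence for $Y$, and let $\tau$ be a bounded $\FF$-stopping time such
that $N^\tau$ is a martingale. Then, for every bounded c\`adl\`ag $\FF$-adapted process $\Phi$,
\[
\lim_{n\to\infty}\E\big[Y_{\rho_n}\Phi_{\rho_n}\ind_{\{\rho_n<\tau\}}\big]=\E\big[(\Phi_-\cdot A)_\tau\big].
\]
\end{lemma}

\begin{proof}
Write $I_n(\Phi)$ and $I(\Phi)$ for the two expectations. Both are linear and monotone in $\Phi$, and
$\E[A_\tau]\le\E[N_\tau]<\infty$.

First let $\Phi=\xi\ind_{\co{\sigma,\infty}}$, where $\sigma\le\tau$ is an $\FF$-stopping time and $\xi$ is
bounded and $\cF_\sigma$-measurable. Optional sampling for $Y^{\rho_n}$ gives
\[
\E\big[\xi Y_\sigma\ind_{\{\sigma\le\rho_n\}}\big]
=\E\big[\xi Y_{\tau\wedge\rho_n}\ind_{\{\sigma\le\rho_n\}}\big]
=I_n(\Phi)+\E\big[\xi Y_\tau\ind_{\{\tau\le\rho_n\}}\big].
\]
Therefore
\[
\lim_n I_n(\Phi)=\E[\xi(Y_\sigma-Y_\tau)]=\E[\xi(D_\sigma-D_\tau)]=\E[\xi(A_\tau-A_\sigma)]=I(\Phi).
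\]
The claim extends to finite sums of such processes, which we call elementary.

Now let $|\Phi|\le c$ and $\eps>0$. Put $\sigma_0:=0$ and
$\sigma_{j+1}:=\tau\wedge\inf\{t>\sigma_j:|\Phi_t-\Phi_{\sigma_j}|>\eps\}$. As $\Phi$ is c\`adl\`ag, almost surely
$\sigma_j=\tau$ for all large $j$. The process
$\Psi:=\sum_{j<k}\Phi_{\sigma_j}\ind_{\co{\sigma_j,\sigma_{j+1}}}$ is elementary. So is the right-hand side of
the inequality $|\Phi-\Psi|\le\eps+c\ind_{\co{\sigma_k,\infty}}$. Hence
\[
\limsup_n|I_n(\Phi)-I(\Phi)|\le2\eps\,\E[A_\tau]+2c\,\E[A_\tau-A_{\sigma_k}].
\]
Let $k\to\infty$ and then $\eps\downarrow0$.
\end{proof}

\begin{proposition}\label{prop:transfer}
Let $X$ be a real-valued c\`adl\`ag $\FF$-adapted process such that $LX$ is $\FF$-locally integrable from below.
Then $YX$ is $\GG$-locally integrable from below. If, in addition, $YX$ is a $\GG$-$\sigma$-martingale, then
$LX$ is an $\FF$-local martingale.
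\end{proposition}

\begin{proof}
Since $X_0Y$ and $X_0L$ are local martingales, we may assume $X_0=0$. Choose bounded $\FF$-stopping times
$\tau_k\uparrow\infty$ such that $N^{\tau_k}$ is a martingale, $|X|\le k$ on $\co{0,\tau_k}$, and
$\sup_{t\le\tau_k}L_tX_t^-$ is integrable. For every $\FF$-stopping time $\tau\le\tau_k$,
\begin{equation}\label{eq:neg}
\E[Y_\tau X^-_\tau]=\E[D_\tau X^-_\tau]\le\E[L_\tau X^-_\tau]<\infty .
\end{equation}
The first claim now follows from
$\sup_{s\le t\wedge\tau_k}Y_sX_s^-\le k\sup_{s\le t}Y_s+Y_{\tau_k}X^-_{\tau_k}$.

Suppose that $YX$ is a $\GG$-$\sigma$-martingale. By (F1) it is a $\GG$-local martingale. Let $(\rho_n)$
localise both $Y$ and $YX$. For an $\FF$-stopping time $\tau\le\tau_k$ we have
\[
0=\E\big[Y_\tau X_\tau\ind_{\{\tau\le\rho_n\}}\big]+\E\big[Y_{\rho_n}X_{\rho_n}\ind_{\{\rho_n<\tau\}}\big].
\]
By Lemma~\ref{lem:mass} with $\Phi=X\ind_{\co{0,\tau}}$, the second term tends to the finite number
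$\E[(X_-\cdot A)_\tau]$. By \eqref{eq:neg} and monotone convergence, the first term tends to
$\E[Y_\tau X_\tau]=\E[D_\tau X_\tau]$, which is therefore finite. Thus
\[
V:=DX+X_-\cdot A
\]
satisfies $\E|V_\tau|<\infty$ and $\E[V_\tau]=0$ for all such $\tau$. Consequently $V^{\tau_k}$ is an
$\FF$-martingale for each $k$. In particular, $LX=DX/(1-K)$ is a semimartingale. The product rule and
$A=L_-\cdot K$ give
\[
\ud V=(1-K)\,\ud(LX)-L_-X_-\,\ud K+X_-\,\ud A=(1-K)\,\ud(LX).
\]
Hence $LX=(1-K)^{-1}\cdot V$ is an $\FF$-local martingale.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X=\theta\cdot S$ with $\theta$ bounded and $\FF$-predictable.

Suppose that $Y\in\Y^\GG$ and that $X$ is $\FF$-locally bounded from below. Then $YX$ is a $\GG$-local
martingale by Lemma~\ref{lem:bounded}, and $LX$ is $\FF$-locally integrable from below. By
Proposition~\ref{prop:transfer}, $LX$ is an $\FF$-local martingale. Lemma~\ref{lem:bounded}, now in $\FF$,
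gives statement~1.

Suppose that $Y\in\Y^\GG_\bal$ and that $LX$ is $\FF$-locally integrable from below. The first part of
Proposition~\ref{prop:transfer} shows that $YX$ is a $\GG$-local martingale. The second part then shows that
$LX$ is an $\FF$-local martingale. This is statement~2.

In statement~3, necessity is clear. Sufficiency is Proposition~\ref{prop:transfer} applied to $S^i$ or $-S^i$.
\end{proof}

\subsection{Ramifications}

\begin{remark}
The loss $K$ does not depend on the num\'eraire. Indeed, let $X$ be strictly positive and $\FF$-adapted, with
$YX\in\cL^\GG$. By Proposition~\ref{prop:transfer}, ${}^o(YX)=(LX)(1-K)$ is the multiplicative decomposition
of ${}^o(YX)$.
\end{remark}

The next example shows that Theorem~\ref{thm:main} cannot be obtained through supermartingale deflators, as is
done for continuous prices in \cite[Proposition~3.3]{KR}.

\begin{example}\label{ex:poisson}
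Let $\Pi$ be a Poisson process of rate one, $\FF$ its filtration, and $S_t:=2^{\Pi_t}e^{-2t}$. The process
$2^{\Pi_t}e^{-t}$ is a local martingale density. If $X=x+\theta\cdot S\ge0$, then $\theta S_-\ge-X_-$ holds
$\Pu\otimes\ud t$-a.e., and
\[
\ud(e^{-t}X_t)=e^{-t}\theta_tS_{t-}\,\ud(\Pi_t-t)-e^{-t}(\theta_tS_{t-}+X_{t-})\,\ud t .
\]
So $e^{-t}X_t$ is a supermartingale for all $X\in\X^\FF$. The local martingale factor of the supermartingale
deflator $e^{-t}$ is the constant $1$. It is not a local martingale deflator, since $S$ has nonzero drift.
\end{example}

The integrability condition in statement~3 cannot be dropped, even if one only asks that $LS$ be a
$\sigma$-martingale. The mechanism is the familiar one by which local martingales are lost under shrinkage.

\begin{example}\label{ex:cauchy}
Let $S:=\xi\ind_{[1,\infty)}$, and let $\FF$ be the filtration of $S$. Suppose that $\xi$ is standard Cauchy,
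and let $\GG$ be the initial enlargement of $\FF$ by $|\xi|$. Then $Y=1$ is in $\Y^\GG_\loc$. As $\cF_{1-}$ is
trivial and $\xi$ is not integrable, $L=1$ is in $\Y^\FF_\bal\setminus\Y^\FF_\sigma$.

If instead $\xi$ is Gaussian with mean one, then all processes in $\X^\FF$ are constant, and
$1\in\Y^\FF\setminus\Y^\FF_\bal$.
\end{example}

\section{Which Processes Are Projections?}\label{sec:range}

\subsection{A converse}

From now on only $\FF$ and the $\FF$-semimartingale $S$ are given. An \emph{enlargement} is a filtration
$\GG\supseteq\FF$, possibly on an extension of the probability space, in which $S$ is a semimartingale.
Processes and filtrations are identified with their lifts to the extension, and filtrations are always
augmented.

\begin{theorem}\label{thm:range}
Let $D=L(1-K)$ be a strictly positive c\`adl\`ag $\FF$-supermartingale, decomposed as in \eqref{eq:dec}.
\begin{enumerate}
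\item There are an enlargement $\GG$ and $Y\in\Y^\GG$ with ${}^oY=D$ if and only if $L\in\Y^\FF$.
\item The following are equivalent:
\begin{enumerate}
\item there are an enlargement $\GG$ and $Y\in\Y^\GG_\sigma$ with ${}^oY=D$;
\item $L\in\Y^\FF_\bal$;
\item $L=\sum_{n\ge1}2^{-n}L^{(n)}$ for a sequence $(L^{(n)})$ in $\Y^\FF_\sigma$.
\end{enumerate}
\end{enumerate}
\end{theorem}

For continuous $S$, statement~1 and \cite[Propositions~3.2 and~3.3]{KR} show that the projections are exactly
the supermartingale deflators. By Example~\ref{ex:poisson}, with jumps they may form a strictly smaller class.

We construct the factor $1-K$ in Sect.~\ref{sec:loss} and the mixture in Sect.~\ref{sec:reweight}. The
theorem is proved in Sect.~\ref{sec:proofrange}.

\subsection{Prescribing the loss}\label{sec:loss}

The construction combines a random threshold, as in Cox's model of default, with a continuous clock that
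explodes at a given predictable time. Such clocks are classical; see \'Emery \cite{Emery}. Local martingales
that discard mass in a similar way appear in Perkowski and Ruf \cite{PR}.

\begin{proposition}\label{prop:loss}
Let $K$ be $\FF$-predictable, c\`adl\`ag and nondecreasing, with $K_0=0$ and $K<1$. There are an enlargement
$\GG$ and a continuous $R\in\cL^\GG$ such that
\[
\E[R_t\mid\cF_\infty]=1-K_t,\qquad t\ge0,
\]
and such that multiplication by $R$ maps $\Y^\FF_\loc$, $\Y^\FF_\sigma$ and $\Y^\FF$ into $\Y^\GG_\loc$,
$\Y^\GG_\sigma$ and $\Y^\GG$, respectively.
\end{proposition}

\begin{proof}
Take the product of $\Omega$ with a probability space $(E,\mathcal E,\eta)$ that carries a uniform variable $U$
on $(0,1)$ and Brownian motions $W^1,W^2,\dots$, all independent. Let $\mathbb K$ be the augmentation of
$(\cF_t\otimes\mathcal E)$, and put $\mathcal A:=\cF_\infty\vee\sigma(U)$.

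\emph{Step 1: the times.} For $j\ge1$, let $T_j:=\inf\{t:1-K_t\le2^{-j}(1+U)\}$. Then $T_j>0$ and
$T_j\uparrow\infty$. Since $\co{T_j,\infty}=\{1-K\le2^{-j}(1+U)\}$, each $T_j$ is predictable in the initial
enlargement of $\FF$ by $U$. Let $n_t:=\#\{j:T_j\le t\}$. If $1-K_t=y\in(2^{-k-1},2^{-k}]$, then, given
$\cF_\infty$, the variable $n_t$ equals $k$ with probability $2^{k+1}y-1$, and equals $k+1$ otherwise. Hence
\begin{equation}\label{eq:count}
\E[2^{-n_t}\mid\cF_\infty]=1-K_t .
\end{equation}

\emph{Step 2: the clocks.} In the same filtration, let $(\sigma_{j,n})_{n\ge1}$ be finite stopping times that
announce $T_j$. After discarding initial terms, we may assume that
$\Pu[\sigma_{j,1}<(T_j\wedge j)-1]\le2^{-j}$. By the Borel--Cantelli lemma, $\sigma_{j,1}\to\infty$. Choose
constants $\eps_{j,n}>0$ with $\Pu[\sigma_{j,n}+\eps_{j,n}>T_j]\le2^{-n}$, and set
\[
C^j_t:=\sum_{n\ge1}\Big(1\wedge\frac{(t-\sigma_{j,n})^+}{\eps_{j,n}}\Big).
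\]
This process is adapted and nondecreasing, and it vanishes up to time $\sigma_{j,1}$. Before $T_j$ the sum is
locally finite, so $C^j$ is finite and continuous there. By the Borel--Cantelli lemma again,
$C^j_t\uparrow\infty$ as $t\uparrow T_j$.

\emph{Step 3: the process $R$.} Put $G^j_c:=\exp(W^j_c-c/2)$ for $c<\infty$, and $G^j_\infty:=0$. Define
\[
R_t:=\prod_{j\ge1}\tfrac12\big(1+G^j_{C^j_t}\big).
\]
On a compact time interval, only finitely many factors differ from one. So $R$ is continuous, strictly positive
and $\mathbb K$-adapted, with $R_0=1$. Given $\mathcal A$, the clocks are deterministic and the factors are
independent continuous local martingales. The $j$th factor has conditional mean $1$ for $t<T_j$ and $1/2$ for
$t\ge T_j$. Thus $\E[R_t\mid\mathcal A]=2^{-n_t}$, and \eqref{eq:count} gives $\E[R_t\mid\cF_\infty]=1-K_t$.
Moreover, with $\rho_n:=\inf\{t:R_t\ge n\}$, the process $R^{\rho_n}$ is a bounded martingale in the filtration
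$(\mathcal A\vee\sigma(R_s:s\le t))_{t\ge0}$.

Let $\GG\subseteq\mathbb K$ be the augmentation of $\mathcal G^0_t:=\cF_t\vee\sigma(R_s:s\le t)$. Every
$\FF$-martingale $M$ is a $\mathbb K$-martingale, hence a $\GG$-martingale. So $\GG$ is an enlargement. For
$s\le t$ and $B\in\mathcal G^0_s$,
\[
\E[M_tR^{\rho_n}_t\ind_B]=\E[M_tR^{\rho_n}_s\ind_B]=\E[M_sR^{\rho_n}_s\ind_B].
\]
Hence $R$ and $MR$ are $\GG$-local martingales. As $R$ is continuous, it follows that $[R,X]=0$ for every
$\FF$-semimartingale $X$. Consequently, for $L\in\cL^\FF$,
\begin{equation}\label{eq:JR}
LR\in\cL^\GG\quad\text{and}\quad J(LR,S)=R\cdot J(L,S).
\end{equation}
This proves the claims for $\Y_\loc$ and $\Y_\sigma$.

\emph{Step 4: deflators.} Let $L\in\Y^\FF$. By \eqref{eq:JR} and Lemma~\ref{lem:bounded}, it suffices to show
that $LX$ is a $\GG$-local martingale whenever $X=x+\theta\cdot S\ge0$ with $\theta$ bounded and
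$\GG$-predictable. We may take $\theta$ measurable for the product of the $\FF$-predictable $\sigma$-field and
$\mathcal E$. For $\eta$-a.e.\ $e\in E$, the section $X^e$ equals $x+\theta^e\cdot S$. This is clear for product
integrands, and it follows in general by a monotone class argument; see Stricker and Yor \cite{SY}. Thus $LX^e$
is a nonnegative $\FF$-local martingale. When stopped on first exceeding level $n$, it is a martingale, because
its value at that time is integrable. By Fubini's theorem, $LX$ stopped in the same way is a
$\mathbb K$-martingale. It is $\GG$-adapted, and so it is a $\GG$-martingale.
\end{proof}

\subsection{Reweighting the large jumps}\label{sec:reweight}

In this subsection all notions refer to $\FF$. Fix $L\in\cL^\FF$. Let $\tau_0:=0$, and let
$\tau_1,\tau_2,\dots$ be the successive times at which $|\Delta S|>1$. Define the random measure
\[
\mu:=\sum_{k:\,\tau_k<\infty}L_{\tau_k}\,\delta_{(\tau_k,\Delta S_{\tau_k})}
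\]
on $\R_+\times\R^d$. Its total mass process is locally integrable, because $\sup_{s\le\cdot}L_s$ is. For the
same reason $J(L,S)-x*\mu$, whose jumps are bounded by $L$, is a special semimartingale. As in
\cite[Proposition~II.2.9]{JS}, there are a local martingale $M$, a nondecreasing predictable process $O$, a
predictable process $b$, and a predictable kernel $F$ with $\lambda:=F(\R^d)\le1$, such that
\begin{equation}\label{eq:canon}
J(L,S)=M+b\cdot O+x*\mu
\end{equation}
and $\mu$ has compensator $F_t(\ud x)\,\ud O_t$. ``Almost everywhere'' refers to the $\sigma$-finite measure
$m:=\Pu\otimes\ud O$ on the predictable $\sigma$-field. On $\{\lambda>0\}$, let $\kappa$ be the law of
\[
y:=x+b/\lambda
\]
under the probability measure $F(\ud x)/\lambda$.

A \emph{weight} is a predictable function $g(\omega,t,x)\in(0,\infty)$ with $\int g\,\ud F=\lambda$ everywhere.
For a weight $g$, put
\[
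Z_t:=\prod_{k:\,\tau_k\le t}g(\tau_k,\Delta S_{\tau_k}),\qquad L^g:=LZ .
\]

\begin{lemma}\label{lem:weight}
For every weight $g$, we have $L^g\in\cL^\FF$ and $L^g_0=L_0$. Moreover, $L^g\in\Y^\FF_\sigma$ if and only if
\begin{equation}\label{eq:drift}
\int|x|g\,\ud F<\infty\quad\text{and}\quad b+\int xg\,\ud F=0\qquad\text{a.e.}
\end{equation}
\end{lemma}

\begin{proof}
The process $(g-1)*\mu$ is a local martingale, since $\int|g-1|\,\ud F\le2$ and $\int(g-1)\,\ud F=0$. Both
$Z_-$ and $1/Z_-$ are locally bounded. The product rule and \eqref{eq:canon} give
\[
L^g=L_0+Z_-\cdot\big(L+(g-1)*\mu\big),\qquad
J(L^g,S)=Z_-\cdot\big(M+b\cdot O+(gx)*\mu\big).
\]
So $L^g\in\cL^\FF$, and $L^g\in\Y^\FF_\sigma$ if and only if $V:=b\cdot O+(gx)*\mu$ is a $\sigma$-martingale.
For a predictable set $\Gamma$, the finite variation process $\ind_\Gamma\cdot V$ is a local martingale if and
only if $(\ind_\Gamma\int|x|g\,\ud F)\cdot O$ is finite and $b+\int xg\,\ud F=0$ a.e.\ on $\Gamma$. This shows that
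\eqref{eq:drift} is necessary. For sufficiency, use the sets $\Gamma_n:=\{\int|x|g\,\ud F\notin(n,\infty)\}$.
\end{proof}

\begin{lemma}\label{lem:pointwise}
Let $L\in\Y^\FF_\bal$. Then $b=0$ a.e.\ on $\{\lambda=0\}$. Almost everywhere on $\{\lambda>0\}$,
\begin{equation}\label{eq:bal}
\int\ip vy^+\,\kappa(\ud y)=\int\ip vy^-\,\kappa(\ud y)\in[0,\infty]\qquad\text{for all }v\in\R^d .
\end{equation}
\end{lemma}

\begin{proof}
Consider the set of all $(\omega,t,v)$ with
\[
|v|\le1,\qquad\int\ip vx^-\ud F\le1,\qquad\ip vb+\int\ip vx\,\ud F\ne0 .
\]
Let $\Gamma$ and $\theta$ be the predictable set and the selector given by (F2), with $\theta:=0$ off $\Gamma$.
The compensator of $\ip\theta x^-*\mu$ is at most $O$. Hence
\[
J(L,\theta\cdot S)=\theta\cdot M+\ip\theta b\cdot O+\ip\theta x*\mu
\]
is locally integrable from below. Since $L$ is balanced, it is a local martingale. Then
$\ip\theta b\cdot O+\ip\theta x*\mu$ is a local martingale of finite variation, and its compensator vanishes.
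Therefore $m(\Gamma)=0$.

By scaling, the following holds a.e., simultaneously for all $v$: if $\int\ip vx^-\ud F<\infty$, then
$\ip vb+\int\ip vx\,\ud F=0$. On $\{\lambda=0\}$ this means $b=0$. On $\{\lambda>0\}$, applying it to $v$ and
to $-v$ gives \eqref{eq:bal}.
\end{proof}

The next lemma is deterministic. For $k,n\in\N$ and $v\in\R^d$, put
\[
w_n(y):=\frac n{n+1+|y|},\qquad f_{k,n,v}(y):=w_k(y)\ind_{\{\ip vy>0\}}+w_n(y)\ind_{\{\ip vy\le0\}} .
\]
Let $\mathfrak F$ be the family of convex combinations of $d+1$ functions of the form $f_{k,n,v}$. It has a
jointly Borel parametrisation by a closed subset of a Euclidean space. Each $f\in\mathfrak F$ satisfies
$0<f<1$, and $|y|f(y)$ is bounded.

\begin{lemma}\label{lem:static}
Let $\kappa$ be a probability measure on $\R^d$ that satisfies \eqref{eq:bal}, and let $\eps>0$. Then there is
$f\in\mathfrak F$ with $\int yf\,\ud\kappa=0$ and $\int f\,\ud\kappa\ge1/(1+\eps)$.
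\end{lemma}

\begin{proof}
Fix $k$ with $\int w_k\,\ud\kappa\ge1/(1+\eps)$. Let $C$ be the convex hull of the points
$\int yf_{k,n,v}\,\ud\kappa$, for $n\ge k$ and $v\in\R^d$. All these functions dominate $w_k$. By
Carath\'eodory's theorem, it therefore suffices to show that $0\in C$.

Suppose not, and take $v$ from (F3) with $a=0$. The strict inequality in (F3) shows that $\ip vy$ is not
$\kappa$-a.e.\ zero. So the common value $\alpha\in[0,\infty]$ in \eqref{eq:bal} is strictly positive. The number
$\int w_k\ip vy^+\ud\kappa$ is finite. It is strictly smaller than $\alpha$, because $w_k<1$. On the other hand,
$\int w_n\ip vy^-\ud\kappa\uparrow\alpha$. Hence $\int\ip vy f_{k,n,v}\,\ud\kappa<0$ for large $n$, which
contradicts the choice of $v$.
\end{proof}

\begin{proposition}\label{prop:dominated}
For every $L\in\Y^\FF_\bal$ there is $L'\in\Y^\FF_\sigma$ with $L'_0=L_0$ and $L'\le\frac32L$.
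\end{proposition}

\begin{proof}
Let $\eps$ be the predictable process equal to $2^{-k-2}$ on $\oc{\tau_{k-1},\tau_k}$. Apply (F2) to the parameter
of the family $\mathfrak F$. By Lemmas~\ref{lem:pointwise} and~\ref{lem:static}, we obtain a predictable set
$\Gamma\subseteq\{\lambda>0\}$ with $m(\{\lambda>0\}\setminus\Gamma)=0$, and a predictable choice of
$f\in\mathfrak F$ on $\Gamma$, such that $\int yf\,\ud\kappa=0$ and $\int f\,\ud\kappa\ge1/(1+\eps)$. Put
\[
g(x):=\frac{f(x+b/\lambda)}{\int f\,\ud\kappa}\quad\text{on }\Gamma,\qquad g:=1\quad\text{off }\Gamma .
\]
Then $g$ is a weight, $g\le1+\eps$, and \eqref{eq:drift} holds. By Lemma~\ref{lem:weight}, $L':=L^g$ is in
$\Y^\FF_\sigma$. Finally, $L'/L\le\prod_{k\ge1}(1+2^{-k-2})\le e^{1/4}<3/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:range}}\label{sec:proofrange}

In statement~1, necessity is Theorem~\ref{thm:main}. For sufficiency, take $Y:=LR$ with $R$ from
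Proposition~\ref{prop:loss}. Then $\E[Y_t\mid\cF_t]=D_t$ for all $t$, and ${}^oY=D$ by right-continuity.

In statement~2, the implication (a)$\Rightarrow$(b) follows from Lemma~\ref{lem:bounded} and
Theorem~\ref{thm:main}.

(b)$\Rightarrow$(c). Put $\bar L^{(0)}:=L$. Given $\bar L^{(n-1)}\in\Y^\FF_\bal$ with initial value $L_0$, use
Proposition~\ref{prop:dominated} to find $L^{(n)}\in\Y^\FF_\sigma$ with initial value $L_0$ and
$L^{(n)}\le\frac32\bar L^{(n-1)}$. Set
\[
\bar L^{(n)}:=2\bar L^{(n-1)}-L^{(n)} .
\]
Then $\bar L^{(n)}\in\cL^\FF$ starts at $L_0$, and we have $\bar L^{(n-1)}\le2\bar L^{(n)}$ and
$L^{(n)}\le3\bar L^{(n)}$. Let $\theta$ be bounded and predictable, with $\bar L^{(n)}(\theta\cdot S)$ locally
integrable from below. By these two inequalities, $\bar L^{(n-1)}(\theta\cdot S)$ and $L^{(n)}(\theta\cdot S)$ are
locally integrable from below as well, and hence they are local martingales. So $\bar L^{(n)}\in\Y^\FF_\bal$, and
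the induction continues. We obtain
\[
L=\sum_{j\le n}2^{-j}L^{(j)}+2^{-n}\bar L^{(n)} .
\]
The maximal inequality gives $\Pu[\sup_t2^{-n}\bar L^{(n)}_t>\delta]\le2^{-n}\E[L_0]/\delta$ for $\delta>0$.
Therefore the remainder tends to zero uniformly in time, almost surely.

(c)$\Rightarrow$(a). Adjoin an independent random variable $\Theta$ with $\Pu[\Theta=n]=2^{-n}$, and let $\FF'$ be
the initial enlargement of $\FF$ by $\Theta$. Arguing separately on each event $\{\Theta=n\}\in\cF'_0$, we see that
$L^{(\Theta)}\in\Y^{\FF'}_\sigma$. Also, $\E[L^{(\Theta)}_t\mid\cF_\infty]=L_t$. Apply
Proposition~\ref{prop:loss} with $\FF'$ in place of $\FF$. Then $Y:=L^{(\Theta)}R$ is in $\Y^\GG_\sigma$, and
\[
\E[Y_t\mid\cF_\infty]=\E\big[L^{(\Theta)}_t(1-K_t)\mid\cF_\infty\big]=D_t ,\qquad t\ge0 .
\]
Hence ${}^oY=D$. \qed

\begin{remark}
The case $D=1$ identifies the processes that are $\sigma$-martingales in \emph{some} enlargement. They are the
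semimartingales $S$ with $1\in\Y^\FF_\bal$. Necessity is Theorem~\ref{thm:main}. Conversely, write
$1=\sum_n2^{-n}L^{(n)}$ as in (c). Each $L^{(n)}$ is then a bounded martingale. The probability measure with
density $L^{(\Theta)}_\infty$ agrees with $\Pu$ on $\cF_\infty$, and under it $S$ is a $\sigma$-martingale in
$\FF'$.
\end{remark}

\section{When \texorpdfstring{$\sigma$}{sigma}-Martingale Densities Survive Shrinkage}\label{sec:sharp}

It remains to find the condition on $S$ alone that takes the place of continuity for $\sigma$-martingale
densities. It is a one-sided version of the $\sigma$-boundedness of Kramkov and S\^{\i}rbu \cite{KS}.

\begin{definition}
We call $S$ \textbf{$\sigma$-semibounded} if there are $\R^d$-valued $\FF$-predictable processes
$\theta^1,\dots,\theta^d$, linearly independent at every $(\omega,t)$, such that $\ip{\theta^i}{\Delta S}\ge-1$
for all $i$, up to evanescence.
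\end{definition}

For $d=1$, this says that at each instant the jump is bounded on one side. Both the side and the bound may vary
predictably.

\begin{theorem}\label{thm:sharp}
Assume that $\Y^\FF_\sigma\ne\emptyset$. The following are equivalent:
\begin{enumerate}
\item $S$ is $\sigma$-semibounded;
\item $\Y^\FF=\Y^\FF_\sigma$;
\item for every enlargement $\GG$ and every $Y\in\Y^\GG_\sigma$, the local martingale factor of ${}^oY$ is in
$\Y^\FF_\sigma$.
\end{enumerate}
\end{theorem}

We need one more deterministic lemma. For a finite measure $\kappa$ on $\R^d$, let $\mathfrak C(\kappa)$ be the
cone of all $v$ such that $\ip vy$ is $\kappa$-essentially bounded from below.

\begin{lemma}\label{lem:spread}
Let $\kappa$ be a probability measure on $\R^d$ with finite first moment and mean zero, such that
$\mathfrak C(\kappa)$ does not span $\R^d$. For every $c>0$ there is a function
$h=\frac13+\sum_{i=1}^{2d+2}a_i\ind_{B_i}$, with $a_i\ge0$ and open balls $B_i$, such that
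\[
\int h\,\ud\kappa=1,\qquad\int yh\,\ud\kappa=0,\qquad\int|y|h\,\ud\kappa\ge c .
\]
\end{lemma}

\begin{proof}
Let $u$ be a unit vector orthogonal to $\mathfrak C(\kappa)$. Let $C$ be the convex hull of the means of the
measures $\kappa(\,\cdot\mid B)$, where $B$ is an open ball with $\kappa(B)>0$. We claim that $ru\in C$ for all
$r\in\R$.

Suppose not, and take $v$ from (F3) with $a=ru$. Using small balls, we get $\ip vy\ge r\ip vu$ on the support of
$\kappa$. So $v\in\mathfrak C(\kappa)$, and $\ip vu=0$. Then $\ip vy$ is nonnegative and has mean zero, so it
vanishes $\kappa$-a.e. This contradicts the strict inequality in (F3), and the claim follows.

By Carath\'eodory's theorem, there are probability densities $h_\pm$, each a nonnegative combination of $d+1$
indicators of balls, with $\int yh_\pm\,\ud\kappa=\pm2cu$. Take $h:=(1+h_++h_-)/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
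1$\Rightarrow$2. Let $L\in\Y^\FF$. Dividing $\theta^i$ by $1+|\theta^i|$, we may assume that it is bounded. Then
$\theta^i\cdot S$ is locally bounded from below, so $\theta^i\cdot J(L,S)$ is a local martingale by
Lemma~\ref{lem:bounded}. Let $\Gamma_n$ be the set where the inverse of the matrix $(\theta^1,\dots,\theta^d)$ has
norm at most $n$. Each component of $\ind_{\Gamma_n}\cdot J(L,S)$ is a sum of integrals of bounded processes with
respect to these local martingales. Thus $L\in\Y^\FF_\sigma$.

2$\Rightarrow$3. This follows from statement~1 of Theorem~\ref{thm:main}.

3$\Rightarrow$1. Suppose that $S$ is not $\sigma$-semibounded. Take $L\in\Y^\FF_\sigma$, and use the notation of
Sect.~\ref{sec:reweight}. The cone $\mathfrak C(F)$ spans $\R^d$ if and only if there is a basis $v^1,\dots,v^d$
with $|v^i|\le1$ and $F(\ip{v^i}x<-1)=0$ for all $i$. If this were true a.e., then (F2) would give a predictable
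choice $\theta^1,\dots,\theta^d$ of such a basis, which we extend by the standard basis on a null set. The
inequalities $\ip{\theta^i}{\Delta S}\ge-1$ would hold at the large jumps by the definition of $F$, and at all other
times because $|\theta^i|\le1$. This contradicts our assumption.

Hence there is a predictable set $\Gamma$ with $m(\Gamma)>0$ on which $\mathfrak C(F)$ does not span $\R^d$. On
$\Gamma$ we necessarily have $\lambda>0$, and $\mathfrak C(\kappa)=\mathfrak C(F)$. After shrinking $\Gamma$, we may
assume that $\Gamma\subseteq\;\oc{\tau_{k-1},\tau_k}$ for some $k$. By Lemma~\ref{lem:weight} with $g=1$, we may
also assume that $\kappa$ has finite first moment and mean zero on $\Gamma$.

For each $n$, apply Lemma~\ref{lem:spread} with $c=2^n$, and apply (F2) to the coefficients, centres and radii.
After removing a null set from $\Gamma$, this yields predictable choices $h_n$ on $\Gamma$. Put
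$g_n(x):=h_n(x+b/\lambda)$ on $\Gamma$ and $g_n:=1$ elsewhere. Each $g_n$ is a weight that satisfies
\eqref{eq:drift}, so $L^{g_n}\in\Y^\FF_\sigma$.

The function $g:=\sum_n2^{-n}g_n$ satisfies $\int g\,\ud F=\lambda$. It becomes a weight once we set it equal to one
on the $F$-null set where it is infinite. Only the jump at $\tau_k$ is reweighted, and therefore
$L^g=\sum_n2^{-n}L^{g_n}$. By Theorem~\ref{thm:range} with $K=0$, there are an enlargement $\GG$ and
$Y\in\Y^\GG_\sigma$ with ${}^oY=L^g$. However, on $\Gamma$,
\[
\int|x+b/\lambda|\,g\,\ud F\ge\lambda\sum_n2^{-n}2^n=\infty .
\]
So \eqref{eq:drift} fails for $g$, and $L^g\notin\Y^\FF_\sigma$ by Lemma~\ref{lem:weight}. Thus statement~3 fails.
\end{proof}

\begin{remark}
One question is not settled here. Theorem~\ref{thm:main} says exactly when the local martingale factor of a
projected local martingale density is in $\Y^\FF_\loc$. Proposition~\ref{prop:loss} shows that every process
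$L(1-K)$ with $L\in\Y^\FF_\loc$ is such a projection. When $\Y^\FF_\loc=\Y^\FF_\bal$, for instance for nonnegative
or locally bounded prices, there are no others. In the remaining cases we have not described all projections of
local martingale densities.
\end{remark}

\end{document}
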